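\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\cC}{\mathscr C}
\newcommand{\cCexp}{\cC^{\mathrm{exp}}}
\newcommand{\cCe}{\cC^{\mathrm e}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
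\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp transfer principles for bounds]{Sharp transfer principles for bounds of motivic exponential functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Gordon and Halupczok showed that a bound $|H|\le |G|$ for a motivic exponential function $H$ passes, up to a constant factor $N$, between local fields with the same residue field of large characteristic $p$. We show that one can take $N=1+O(p^{-\delta})$. If $H$ is built from $d$ phases, one can take $N=1+p^{-2/d+o(1)}$ for almost all $p$, and this exponent is optimal. We also treat bounds $G$ which oscillate, and we show that a bound known in all fields of characteristic zero passes to large positive characteristic with no loss.
\end{abstract}

\maketitle

\section{Introduction}

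We study how much is lost when an inequality between motivic exponential functions is moved from one local field to another with the same residue field. Throughout, the residue characteristic $p$ is large, and the functions are regarded as families of complex valued functions indexed by local fields and their additive characters.

The earlier results are as follows. Identities transfer by the work of Cluckers and Loeser \cite[Proposition 9.2.1]{CL10}, and bounds without oscillation by \cite[Theorem B.7]{ST}. Both are contained in Theorem 3.1 of Cluckers, Gordon and Halupczok \cite{CGH16}. It states that if $H$ is a motivic exponential function and $G$ oscillates only through the residue field, then $|H|\le|G|$ in one field implies $|H|\le N|G|$ in the other. Their constant $N$ comes from the number of oscillating terms of $H$, and they raise the possibility that it can be taken close to $1$. Other transfer principles concern integrability \cite{CGH14}, limits and continuity \cite{CGH18}, and multiplicative characters \cite{CLNV}. To our knowledge, the constant of \cite{CGH16} has not been improved.

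Theorem \ref{thm:main} gives $N=1+O(p^{-\delta})$ for some $\delta>0$ depending on $H$ and $G$. If $H$ is a Laurent polynomial in the values of the additive character at $d$ definable functions, it gives
\[
N=1+O\bigl((\log p)^6\,p^{-2/d}\bigr)
\]
for all $p$ outside a set of relative density zero. Proposition \ref{prop:sharp} shows that the exponent $2/d$ is optimal for every $d$, in both directions of transfer. In particular $N=1$ is false. Proposition \ref{prop:exc} shows that exceptional primes do occur.

Theorem \ref{thm:lin} removes the restriction on $G$ and is uniform over complex linear combinations, so it also sharpens \cite[Theorem 3.2]{CGH16}. Theorem \ref{thm:exact} gives a situation with no loss at all: any inequality valid in characteristic zero, for arbitrarily large ramification, holds unchanged in large positive characteristic. This is the relevant direction when an estimate in harmonic analysis has been proved for all $p$-adic fields and is wanted for local function fields.

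As in \cite{CL10,CGH16}, we reduce to functions whose oscillation comes from the residue field. We do so for all moments of order up to a power of $p$ at once, by treating the order as a valued field variable. We then prove that a supremum exceeds a mean square by at most a fixed power of $p$, and we use Chebyshev polynomials to absorb this factor. Chebyshev polynomials are used with push-forward measures in a similar way by Slot and Laurent \cite{SL} in polynomial optimization. Our analytic parametrizations are a uniform variant of the globally analytic cells of Cluckers, Comte and Loeser \cite[Theorem 3.3.4]{CCL}, and we construct them by the Hensel lemma method of \cite{Den,Pas}. Theorem \ref{thm:exact} follows the philosophy of close local fields \cite{Del,Kaz}.

\section{Motivic exponential functions and their rank}

We work in the setting of \cite[Section 2]{CGH16}. The only new notion in this section is that of Definition \ref{def:rank}.

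\subsection*{Definable sets}
Let $\Omega$ be the ring of integers of a number field, and put $R=\Omega[[t]]$. Let $\Loc_M$ be the collection of non-Archimedean local fields $F$ of residue characteristic $p\ge M$, equipped with a homomorphism $\iota\colon\Omega\to F$ and a uniformizer $\varpi$. We write $\cO$ for the valuation ring, $\cM$ for its maximal ideal, $k$ for the residue field, $q$ for $\#k$, and $\bar u$ for the residue of $u\in\cO$. We write $F\sim F'$ if the residue fields are isomorphic as $\Omega$-algebras, and we then identify them.

Definability refers to the Denef--Pas language, with sorts $\VF$, $\RF$, $\ZZ$, maps $\ord$ and $\ac$, and constants from $R$, where $t$ is interpreted as $\varpi$. A definable set $X$ is the collection of sets $X_F$ given by one formula. All assertions concern $F\in\Loc_M$ with $M$ large enough in terms of the definable data. We enlarge $M$ freely and often omit the index $F$. Put $\rv(z)=(\ac z,\ord z)$ for $z\ne0$, and $\rv(0)=(0,0)$.

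A set of the form $\Xi=\RF^m\times\ZZ^r$ is called \emph{auxiliary}. It is countable in each $F$, and $\Xi_F=\Xi_{F'}$ if $F\sim F'$. The \emph{fibres} of $Z\subset\VF^n\times\Xi$ are the sets $Z_{F,\xi}\subset F^n$ for $\xi\in\Xi_F$. A \emph{cover} of a definable set $X$ is a definable subset of $X\times\Xi$, with $\Xi$ auxiliary, which projects onto $X$. Functions on $X$ are pulled back to covers without change of notation.

\subsection*{Motivic exponential functions}
Put $\ee(\tau)=\exp(2\pi i\tau)$ and $\tr=\tr_{k/\FF_p}$. Let $\cD_F$ be the set of additive characters $\psi$ of $F$ with $\psi(u)=\ee(\tr(\bar u)/p)$ for $u\in\cO$. It is a coset of the compact dual group of $F/\cO$, and so carries an invariant probability measure $d\psi$. By orthogonality,
\begin{equation}\label{eq:chi}
\chi(u):=\int_{\cD_F}\psi(u)\,d\psi=
\begin{cases}\ee(\tr(\bar u)/p)&\text{if }u\in\cO,\\ 0&\text{otherwise.}\end{cases}
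\end{equation}

The ring $\cC(X)$ is generated by the functions $\alpha$ and $q^\alpha$ with $\alpha\colon X\to\ZZ$ definable, the constants $1/(1-q^a)$ for nonzero integers $a$, and the functions $x\mapsto\#Y_x$ with $Y\subset X\times\RF^r$ definable. The ring $\cCexp(X)$ consists of the finite sums
\begin{equation}\label{eq:cexp}
H_{F,\psi}(x)=\sum_i h_i(x)\sum_{y\in Y_{i,x}}\psi\bigl(g_i(x,y)\bigr)\,\ee\bigl(\tr e_i(x,y)/p\bigr),
\end{equation}
where $h_i\in\cC(X)$, and where $Y_i\subset X\times\RF^{r_i}$, $g_i\colon Y_i\to\VF$ and $e_i\colon Y_i\to\RF$ are definable. We call the values $g_i(x,y)$ the \emph{phases}. The subring $\cCe(X)$ is obtained by taking all $g_i=0$. Its elements do not depend on $\psi$. Note that $\chi\in\cCe(\VF)$.

\subsection*{Elimination and integration}
We use three known results. The first is the quantifier elimination of Pas \cite{Pas}. The second is cell decomposition \cite{Pas}, in the form of \cite[Theorem 7.2.1]{CL08}. The third is \cite[Theorem 2.8]{CGH16}, which rests on \cite{CGH14}.

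\begin{thm}\label{thm:known}
Let $\Xi$ be auxiliary.
\begin{enumerate}
\item Let $Z\subset\VF^n\times\Xi$ be definable. There are finitely many $Q_l\in R[w_1,\dots,w_n]$ with the following property. If $F\sim F'$, and if $w\in F^n$ and $w'\in F'^n$ satisfy $\rv Q_l(w)=\rv Q_l(w')$ for all $l$, then for every $\xi$ one has $(w,\xi)\in Z_F$ if and only if $(w',\xi)\in Z_{F'}$.
\item Let $Z\subset\VF^n\times\VF\times\Xi$ be definable. After replacing $Z$ by a cover and enlarging $\Xi$ accordingly, one has
\[
Z=\{(w,z,\xi): (w,\xi)\in W,\ \rv(z-c(w,\xi))=r(\xi)\},
\]
where $W$ is the projection of $Z$ to $\VF^n\times\Xi$, the map $c\colon W\to\VF$ is definable, and $r\colon\Xi\to\RF\times\ZZ$ is a coordinate projection.
\item For $h\in\cCe(X\times\VF^n)$ there is $I\in\cCe(X)$ such that $I(x)=\int_{F^n}h(x,z)\,dz$ whenever $h(x,\cdot)$ is integrable. Here $\cO^n$ has measure $1$.
\end{enumerate}
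\end{thm}

Let $h\in\cCe(Z)$. Applying (1) to the finitely many definable objects from which $h$ is built, we may choose the $Q_l$ so that moreover $h_F(w,\xi)=h_{F'}(w',\xi)$; compare \cite[Proposition 4.4]{CGH16}. For a fixed element of $R$ and large $p$, the value of $\rv$ is the same in $F$ and $F'$. Hence definable subsets of auxiliary sets, and $\cCe$-functions on them, are the same in $F$ and $F'$.

\begin{lem}\label{lem:alg}
Let $Z\subset\VF^n\times\Xi$ and $h\colon Z\to\VF$ be definable. There is a finite set $\mathcal P\subset R[w,T]$ such that, for each $(w,\xi)\in Z$, some $P\in\mathcal P$ satisfies $P(w,\cdot)\neq0$ and $P(w,h(w,\xi))=0$.
\end{lem}

\begin{proof}
Take the polynomials which Theorem \ref{thm:known}(1) attaches to the graph of $h$. If the assertion failed at $(w,\xi)$, each $\rv P(w,T)$ would be constant for $T$ near $h(w,\xi)$. The graph would then contain $(w,\xi,T)$ for all such $T$, which is absurd.
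\end{proof}

\subsection*{The rank}

\begin{defn}\label{def:rank}
Let $d\ge1$. A tuple $H_1,\dots,H_\ell$ in $\cCexp(X)$ has \emph{rank at most $d$} if there are a cover $X^+$ of $X$, a definable map $g\colon X^+\to\VF^d$, a finite set $S\subset\ZZ^d$, and functions $h_{i,a}\in\cCe(X^+)$ such that
\begin{equation}\label{eq:rank}
H_{i,F,\psi}(x)=\sum_{a\in S}h_{i,a,F}(x)\,\psi\bigl(a\cdot g_F(x)\bigr)
\end{equation}
for all $i$, all $\psi\in\cD_F$ and all $x\in X^+_F$.
\end{defn}

Every tuple has finite rank. Indeed, write each $H_i$ as in \eqref{eq:cexp}. By Lemma \ref{lem:alg}, the number of distinct phases at a point $x$ is bounded by some $d$, and by adding a zero term we may assume that there is at least one. Let $X^+$ consist of the points $x$ together with $d$ labels of terms whose phases exhaust all the phases at $x$, and let $g_1,\dots,g_d$ be the phases of these terms. Assigning each term to the first $g_j$ equal to its phase gives \eqref{eq:rank}.

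\section{Transfer principles for bounds and linear combinations}

We now state the results, beginning with the sharp form of \cite[Theorem 3.1]{CGH16}.

\begin{thm}[Sharp transfer principle for bounds]\label{thm:main}
Let $H\in\cCexp(X)$ have rank at most $d$, and let $G\in\cCe(X)$. There are $M$ and numbers $\eps_p\ge0$ such that the following holds for all $F\sim F'$ of residue characteristic $p\ge M$. If
\begin{equation}\label{eq:hyp}
|H_{F,\psi}(x)|\le|G_F(x)|\quad\text{for all }(\psi,x)\in\cD_F\times X_F,
\end{equation}
then
\[
|H_{F',\psi}(x)|\le(1+\eps_p)\,|G_{F'}(x)|\quad\text{for all }(\psi,x)\in\cD_{F'}\times X_{F'}.
\]
Moreover, there are $C,\delta>0$ such that
\begin{enumerate}
\item $\eps_p\le Cp^{-\delta}$ for all $p\ge M$;
\item $\eps_p\le C(\log p)^6p^{-2/d}$ for all $p$ outside a set which has $O(P/(\log P)^2)$ elements up to $P$.
\end{enumerate}
\end{thm}

This is a special case of the next theorem, in which $G$ may oscillate and the constants are uniform over complex linear combinations. Put
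\[
\|G_F(x)\|_2^2=\int_{\cD_F}|G_{F,\psi}(x)|^2\,d\psi .
\]
If $G\in\cCe(X)$, this is $|G_F(x)|^2$.

\begin{thm}[Transfer principle for oscillating bounds of linear combinations]\label{thm:lin}
Let the tuple $H_1,\dots,H_\ell$ in $\cCexp(X)$ have rank at most $d$. There are $M$ and numbers $\eps_p$, satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main}, such that the following holds for all $F\sim F'$ of residue characteristic $p\ge M$ and all $\CC$-linear combinations $H$ and $G$ of the $H_i$. If
\[
|H_{F,\psi}(x)|\le|G_{F,\psi}(x)|\quad\text{for all }(\psi,x)\in\cD_F\times X_F,
\]
then, for all $(\psi,x)\in\cD_{F'}\times X_{F'}$,
\[
|H_{F',\psi}(x)|^2\le|G_{F',\psi}(x)|^2+\eps_p\,\|G_{F'}(x)\|_2^2 .
\]
\end{thm}

For oscillating $G$, the error term cannot be replaced by any constant factor. The bound $q^{-1}\le|1+\psi(x)|$ holds on $\FF_p(\!(t)\!)$ for odd $p$, while the right side has infimum $0$ on $\QQ_p$. In the other direction, $q^{-2}\le|1-\psi(1/t)|$ holds in $\QQ_p$ with $\varpi=p$, because $\psi(1/p)$ is a primitive root of unity of order $p^2$. In $\FF_p(\!(t)\!)$ the right side vanishes for some $\psi$.

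The error term disappears if one starts from all fields of characteristic zero instead of a single one.

\begin{thm}[Exact transfer from characteristic zero]\label{thm:exact}
Let $H_1,\dots,H_\ell\in\cCexp(X)$. There is $M$ such that the following holds for every $F'\in\Loc_M$ of positive characteristic and every $(\psi',x')\in\cD_{F'}\times X_{F'}$. If $F\sim F'$ has characteristic zero and its ramification index over $\QQ_p$ is large enough in terms of $F'$ and $x'$, then there is $(\psi,x)\in\cD_F\times X_F$ with
\[
H_{i,F,\psi}(x)=H_{i,F',\psi'}(x')\quad\text{for all }i.
\]
In particular, let $H$ and $G$ be $\CC$-linear combinations of the $H_i$. If $|H|\le|G|$ holds for a sequence of fields $F\sim F'$ of characteristic zero with unbounded ramification, then $|H|\le|G|$ holds for $F'$.
\end{thm}

The remaining two statements show the limits of these theorems.

\begin{prop}[Optimality of the exponent]\label{prop:sharp}
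Let $\Omega=\ZZ$ and $d\ge1$. Consider the two cases
\begin{enumerate}
\item[(a)] $F$ has positive characteristic and $F'$ has characteristic zero;
\item[(b)] $F$ has characteristic zero and $F'$ has positive characteristic.
\end{enumerate}
In each case there are $X$, a function $H\in\cCexp(X)$ of rank at most $d$, a function $G\in\cCe(X)$, and $c>0$ with the following property. For every large prime $p$ modulo which $T^d-2$ splits completely, there are such fields $F\sim F'$ of residue characteristic $p$ for which \eqref{eq:hyp} holds, while
\[
|H_{F',\psi}(x)|>(1+cp^{-2/d})\,|G_{F'}(x)|\quad\text{for some }(\psi,x).
\]
In case {\rm(a)}, every $F'\sim F$ of characteristic zero will do.
\end{prop}

These primes have positive density by Chebotarev's theorem, so the exponent in Theorem \ref{thm:main}(2) cannot be increased. Case (a) also shows that Theorem \ref{thm:exact} has no converse, and case (b) shows that one field of characteristic zero does not suffice in it.

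\begin{prop}[Exceptional primes]\label{prop:exc}
Let $n\ge2$ and $\theta^n=2$, and let $\Omega$ be the ring of integers of $\QQ(\theta)$. There are $H\in\cCexp(\VF)$ of rank at most $2$ and $G\in\cCe(\VF)$ with the following property. If a large prime $p$ divides $b^n-2a^n$, for integers with $0<|a|\le2b<p/2$, then any $\eps_p$ for which the implication in Theorem \ref{thm:main} holds is at least $1/(450b^2)$.
\end{prop}

Heath-Brown \cite{HB} proved that there are infinitely many primes $x^3+2y^3$ with $x,y>0$ and $x/y\to1$. Taking $n=3$, $b=x$ and $a=-y$ gives $\eps_p\ge p^{-2/3}/450$ for infinitely many $p$. Thus Theorem \ref{thm:main}(2) is false without an exceptional set, already for $d=2$.

\begin{rem}
Two points are left open. The first is the logarithmic factor between Theorem \ref{thm:main}(2) and Proposition \ref{prop:sharp}. The second is whether $\delta$ in Theorem \ref{thm:main}(1) can depend on $d$ alone. Bunyakovsky's conjecture predicts that $b^n-2$ is prime infinitely often, and then Proposition \ref{prop:exc} shows that it cannot. Conversely, our proof shows that any counterexample requires integer polynomials, in a fixed number of variables, whose nonzero values infinitely often have a prime factor exceeding an arbitrarily prescribed power of the variables. We know of no unconditional result of this kind.
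\end{rem}

\section{Proofs of the transfer principles}

We first cover definable sets by analytic boxes. We then compare the moments of the additive character on corresponding boxes in $F$ and $F'$, and finally pass from moments to bounds.

\subsection*{Boxes}
Let $F\langle y\rangle$ be the ring of power series in $y=(y_1,\dots,y_n)$ whose coefficients tend to $0$, and let $\cO\langle y\rangle$ be the subring of series with coefficients in $\cO$. A function on $\cO^n$ is \emph{analytic} if it is given by a single element of $F\langle y\rangle$. This element is then unique. A \emph{definable family} of maps may have parameters in all three sorts.

\begin{lem}\label{lem:deg}
For each definable family of functions $\cO^n\to\VF$ there is $D\ge1$ such that every nonzero analytic member $u$ has the following properties.
\begin{enumerate}
\item If $u=\varpi^mv$, where $v\in\cO\langle y\rangle$ has nonzero reduction $\bar v\in k[y]$, then $\deg\bar v\le D$.
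\item If $u\notin\cO\langle y\rangle$, then $\{y\in\cO^n:u(y)\in\cO\}$ has measure at most $D/q$.
\item If $\rv u(y)$ does not depend on $y$, then $u\in u(0)(1+\varpi\cO\langle y\rangle)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:alg} to the whole family, substitute the parameters of $u$, and multiply those polynomials which remain nonzero. This gives a nonzero $Q\in F[y,T]$, of total degree at most a constant $D$, with $Q(y,u)=0$. Rescale $T$ and $Q$, and reduce modulo $\varpi$. We obtain a relation $\sum_{i\le e}q_i\bar v^i=0$ in $k[y]$, with $q_e\neq0$ and $\deg q_i\le D$. Then $e\ge1$ and $e\deg\bar v\le D+(e-1)\deg\bar v$, which proves (1).

A nonzero polynomial of degree at most $D$ has at most $Dq^{n-1}$ zeros in $k^n$. This gives (2). For (3) we may assume $q>D$. Then $\bar v$ is nonzero at some point of $k^n$. Since $\rv u$ is constant, $\bar v$ is constant as a function on $k^n$, and hence as a polynomial.
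\end{proof}

\begin{lem}\label{lem:an}
Let $Z\subset\VF^n\times\Xi$ and $h\colon Z\to\VF$ be definable. There is a cover $Z^+$ of $Z$ with the following property. For each definable family $\Phi$ of maps $\cO^n\to\VF^n$ there is $M$ such that, if $F\in\Loc_M$ and if $\phi\in\Phi_F$ is analytic with image in a fibre $Z^+_{F,(\xi,\eta)}$, then $y\mapsto h(\phi(y),\xi)$ is analytic.
\end{lem}

\begin{proof}
The property is preserved on passing to a further cover. We use induction on a bound $e\ge1$ for the degrees in $T$ of the polynomials in Lemma \ref{lem:alg}. After a finite partition, recorded by an auxiliary variable, we may assume that one polynomial $P$ serves for all of $Z$.

Let $\mathcal R(w)$ consist of $0$ and of the roots in $F$ of those $\partial_T^jP(w,\cdot)$, $j\ge1$, which are not identically zero. The set of elements of $\mathcal R(w)$ closest to $h(w,\xi)$ is finite, nonempty and uniformly definable. By Theorem \ref{thm:known}(2), after passing to a cover we may assume that there is a definable function $c$ on $Z$ selecting such an element. If $e=1$ then $c=0$, and otherwise the induction hypothesis applies to $c$. So, after passing to a further cover, we may assume that $c$ has the property in the lemma. Write $P(w,c+T)=\sum_ib_iT^i$. Let $Z^+$ be the cover which records $\rv(h-c)$ and all $\rv(b_i)$.

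Take $\phi$ as in the statement, and regard $h$, $c$ and the $b_i$ as functions of $y$ through $\phi$. Then $c$ and the $b_i$ are analytic. If $h=c$ we are done. Otherwise put $\lambda=h(0)-c(0)\neq0$, so that $(h-c)/\lambda$ takes its values in $1+\cM$. By Lemma \ref{lem:deg}(3), there is $\nu\in F^\times$ such that
\[
\tilde P(y,T)=\nu\sum_ib_i(y)\lambda^iT^i
\]
lies in $\cO\langle y\rangle[T]$ and has a nonzero reduction $\bar P(T)$ which does not involve $y$. Since $(h-c)/\lambda$ is a root of $\tilde P$ at each $y$, we have $\bar P(1)=0$.

Suppose that this root has multiplicity $m\ge2$. As $p>e$, it is a simple root of $\bar P^{(m-1)}$. By Hensel's lemma, the nonzero polynomial $\partial_T^{m-1}P(\phi(0),\cdot)$ has a root in $c(0)+\lambda(1+\cM)$. That root is closer to $h(0)$ than $c(0)$ is, a contradiction.

So $1$ is a simple root of $\bar P$. Hensel's lemma in the $\varpi$-adically complete ring $\cO\langle y\rangle$ gives a root $u\in1+\varpi\cO\langle y\rangle$ of $\tilde P$. By the uniqueness in Hensel's lemma, applied at each point, $h=c+\lambda u$.
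\end{proof}

A \emph{chart} is a map $\phi\colon\cO^n\to F^n$ of the form
\[
\phi_i(y)=\gamma_i(y_1,\dots,y_{i-1})+\lambda_iy_i,
\]
with $\gamma_i$ analytic and $\lambda_i\in F^\times$. Its image is called a \emph{box}. A box is compact and has positive measure. By Fubini's theorem, $\phi$ carries the Haar measure of $\cO^n$ to the Haar measure on the box, normalized to have mass $1$.

\begin{prop}\label{prop:box}
Every definable $Z\subset\VF^n\times\Xi$ has a cover whose fibres are all null sets or boxes. The charts of these boxes can be taken from one definable family.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Theorem \ref{thm:known}(2) to the last valued field coordinate, obtaining $W$, $c$ and $r$. Apply Lemma \ref{lem:an} to $c$, and then the induction hypothesis to the resulting cover of $W$. Pull the cover so obtained back to $Z$.

The fibre over $(\xi,\eta)$ is null if $r(\xi)=\rv(0)$, or if the corresponding fibre in $F^{n-1}$ is null. Otherwise the latter has a chart $\phi'$ from a fixed definable family. Our fibre is then the image of
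\[
(y',y_n)\longmapsto\bigl(\phi'(y'),\ c(\phi'(y'),\xi)+\lambda+\lambda\varpi y_n\bigr),
\]
for any $\lambda$ with $\rv(\lambda)=r(\xi)$. These maps form a definable family, and they are charts by Lemma \ref{lem:an}.
\end{proof}

\subsection*{Moments}
For the rest of this section, fix $H_1,\dots,H_\ell$ and data as in Definition \ref{def:rank}. By Theorem \ref{thm:known}(1), there is a definable map $\sigma$ from $X^+$ to an auxiliary set with the following property. If $F\sim F'$ and $\sigma_F(x)=\sigma_{F'}(x')$, then each of the $\cCe$-functions
\begin{equation}\label{eq:list}
h_{i,a},\qquad \chi\bigl((a-a')\cdot g\bigr)\qquad(1\le i\le\ell,\ \ a,a'\in S)
\end{equation}
has the same value at $x$ and at $x'$. Apply Proposition \ref{prop:box} to
\[
Z=\{(z,\sigma(x)):x\in X^+,\ z\in g(x)+\cM^d\},
\]
where $\cM^d$ is the Cartesian power. Denote the fibres of the resulting cover by $B_{F,\zeta}$, with $\zeta=(\xi,\eta)$. They have two properties.
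\begin{enumerate}
\item[(B1)] For each $x\in X^+_F$ there is $\zeta=(\sigma(x),\eta)$ such that $B_{F,\zeta}$ is a box which meets $g(x)+\cM^d$.
\item[(B2)] Each point of $B_{F,(\xi,\eta)}$ lies in $g(x)+\cM^d$ for some $x\in X_F^+$ with $\sigma(x)=\xi$.
\end{enumerate}
The first holds because countably many null sets cannot cover $g(x)+\cM^d$. The second is clear.

Let $\TT\subset\CC$ be the unit circle. For $z\in F^d$ put $\psi(z)=(\psi(z_1),\dots,\psi(z_d))\in\TT^d$. This depends only on $z$ modulo $\cM^d$. If $B_{F,\zeta}$ is a box, let $V_{F,\zeta}$ be the image of the continuous map
\[
B_{F,\zeta}\times\cD_F\to\TT^d,\qquad(z,\psi)\mapsto\psi(z),
\]
and let $\mu_{F,\zeta}$ be the image of the product probability measure. By Theorem \ref{thm:known}(3),
\[
I_F(a,\zeta)=\int_{B_{F,\zeta}}\chi(a\cdot z)\,dz\qquad(a\in F^d)
\]
is a $\cCe$-function of $(a,\zeta)$. Now $I_F(0,\zeta)$ is the volume of $B_{F,\zeta}$, and it is the same for $F\sim F'$. So $B_{F,\zeta}$ is a box if and only if $B_{F',\zeta}$ is one. In that case \eqref{eq:chi} gives
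\begin{equation}\label{eq:mom}
\int u^a\,d\mu_{F,\zeta}(u)=\frac{I_F(a,\zeta)}{I_F(0,\zeta)}\qquad(a\in\ZZ^d).
\end{equation}
By Theorem \ref{thm:known}(1), we can fix finitely many nonzero $Q_l\in R[a_1,\dots,a_d]$ such that, for $F\sim F'$,
\begin{equation}\label{eq:Q}
I_F(a,\zeta)=I_{F'}(a',\zeta)\quad\text{whenever }\rv Q_l(a)=\rv Q_l(a')\text{ for all }l.
\end{equation}

We write $|a|$ for the maximum norm of $a\in\ZZ^d$. The \emph{degree} of a Laurent polynomial $\sum\gamma_au^a$ is the largest $|a|$ that occurs in it.

\begin{prop}\label{prop:mom}
There are numbers $\kappa(p)\le p^{1/d}$ with the following properties.
\begin{enumerate}
\item If $F\sim F'$ have residue characteristic $p$ and $B_{F,\zeta}$ is a box, then $\mu_{F,\zeta}$ and $\mu_{F',\zeta}$ give the same integral to every Laurent polynomial of degree less than $\kappa(p)$.
\item There is $E$ such that $\kappa(p)\gg p^{1/E}$.
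\item One has $\kappa(p)\ge p^{1/d}(\log p)^{-2/d}$ outside a set of primes which has $O(P/(\log P)^2)$ elements up to $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Q_l=\sum_iQ_{l,i}t^i$ with $Q_{l,i}\in\Omega[a]$. Since $\Omega[a]$ is Noetherian, there is $i_0$ such that, for each $l$, all the $Q_{l,i}$ lie in the ideal generated by those with $i\le i_0$. Let $\mathcal Q\subset\ZZ[a]$ be the finite set of norms of the $Q_{l,i}$ with $i\le i_0$. Call $a\in\ZZ^d$ \emph{bad for $p$} if $Q(a)$ is a nonzero multiple of $p$ for some $Q\in\mathcal Q$. Let $\kappa(p)$ be the minimum of $p^{1/d}$ and of the numbers $|a|$ with $a$ bad for $p$.

Suppose that $a$ is not bad, and fix $l$. If $Q_l(a)\neq0$ in $R$, its first nonzero coefficient $Q_{l,i}(a)$ has $i\le i_0$. The norm of this coefficient is prime to $p$, so the coefficient is a unit in both valuation rings. Hence $\rv Q_l(a)=(\overline{Q_{l,i}(a)},i)$ in both fields. If $Q_l(a)=0$ in $R$, the two values of $\rv$ agree trivially. Now (1) follows from \eqref{eq:mom} and \eqref{eq:Q}.

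Let $E\ge d$ bound the degrees of the members of $\mathcal Q$. If $a$ is bad for $p$ then $p\ll(1+|a|)^E$, which gives (2).

If the inequality in (3) fails for a prime $p\in(P,2P]$, then $p$ divides a nonzero number $Q(a)$ with $Q\in\mathcal Q$ and $|a|\le(2P)^{1/d}(\log P)^{-2/d}$. There are $O(P/(\log P)^2)$ such numbers. Each is $O(P^E)$, and so has $O(1)$ prime factors larger than $P$. Summing over dyadic intervals gives (3).
\end{proof}

\subsection*{From moments to bounds}
The next lemma is a variant of the Plancherel argument in \cite[Section 4]{CGH16}.

\begin{lem}\label{lem:pl}
Let $U=\sum_{a\in A}\gamma_au^a$ with $A\subset\ZZ^d$ finite. Let $z,z_0\in F^d$ and $\psi_0\in\cD_F$. Suppose that $\chi(a\cdot z)=\psi_0(a\cdot z_0)$ for every $a\in A-A$ with $a\cdot z\in\cO$. Then
\[
|U(\psi_0(z_0))|^2\le\#A\int_{\cD_F}|U(\psi(z))|^2\,d\psi .
\]
The hypothesis always holds if $z=z_0$.
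\end{lem}

\begin{proof}
Partition $A$ into classes $A_j$ according to $a\cdot z$ modulo $\cO$. By \eqref{eq:chi} and the hypothesis, the integral equals
\[
\sum_{a,a'\in A}\gamma_a\overline{\gamma_{a'}}\,\chi\bigl((a-a')\cdot z\bigr)
=\sum_j\Bigl|\sum_{a\in A_j}\gamma_a\psi_0(a\cdot z_0)\Bigr|^2 .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

In the following estimate it is essential that the loss is a power of $p$ and not of $q$. We use Warning's second theorem \cite{War}: if polynomials over $\FF_p$ in $n$ variables have a common zero, and the sum of their degrees is at most $s$, then they have at least $p^{n-s}$ common zeros.

\begin{prop}\label{prop:nik}
There are constants $K>0$ and $0<c<1/2$ such that, for every box $B_{F,\zeta}$ and every Laurent polynomial $U$ of degree at most $cp^{1/d}$,
\[
\sup_{V_{F,\zeta}}|U|^2\le p^K\int|U|^2\,d\mu_{F,\zeta}.
\]
\end{prop}

\begin{proof}
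Let $\phi$ be a chart of $B_{F,\zeta}$ from the family in Proposition \ref{prop:box}. Fix $\psi_0\in\cD_F$ and $z_0=\phi(y_0)$. For $i\ge0$ put $\phi^{(i)}(y)=\phi(y_0+\varpi^iy)$. All functions $a\cdot\phi^{(i)}$ belong to a single definable family. Let $D$ be the constant of Lemma \ref{lem:deg} for this family. Put $L=cp^{1/d}$ and $\Delta=\{a\in\ZZ^d:|a|\le2L\}$. We choose $c$ so small that, for large $p$,
\begin{equation}\label{eq:c}
\#\Delta\le\frac p{2D}\qquad\text{and}\qquad d!\,(2L)^d<p .
\end{equation}

Call $z\in B_{F,\zeta}$ \emph{admissible} if $\chi(a\cdot z)=\psi_0(a\cdot z_0)$ for all $a\in\Delta$ with $a\cdot z\in\cO$. For such $z$, Lemma \ref{lem:pl} gives $|U(\psi_0(z_0))|^2\le p\int|U(\psi(z))|^2d\psi$. It therefore suffices to show that the admissible points fill a proportion at least $p^{-K+1}$ of the box, for a constant $K$.

Let $\Lambda_i$ be the group of all $a\in\ZZ^d$ with $a\cdot\phi^{(i)}\in\cO\langle y\rangle$. Then $\Lambda_i\subset\Lambda_{i+1}$. Let $\mathcal E_i$ be the set of $y\in\cO^d$ such that $a\cdot\phi^{(i)}(y)\in\cO$ for some $a\in\Delta\setminus\Lambda_i$. By Lemma \ref{lem:deg}(2) and \eqref{eq:c}, the measure of $\mathcal E_i$ is at most $p/(2q)$.

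\emph{Case 1: $q\ge p^{dD+1}$.} For $a\in\Lambda_0$, let $P_a\in k[y]$ be the reduction of $a\cdot\phi^{(0)}$. It has degree at most $D$ and is additive in $a$. Consider the equations
\begin{equation}\label{eq:tr}
\tr P_a(\bar y)=\tr P_a(0)\qquad(a\in\Lambda_0).
\end{equation}
It is enough to impose them for a basis of $\Lambda_0$, which has at most $d$ elements. In coordinates on $k^d$ over $\FF_p$, each is a polynomial equation of degree at most $D$, and $\bar y=0$ is a solution. By Warning's theorem, the $y\in\cO^d$ satisfying \eqref{eq:tr} have measure at least $p^{-dD}$. If such a $y$ lies outside $\mathcal E_0$, then $\phi^{(0)}(y)$ is admissible. Since $p/(2q)\le\frac12p^{-dD}$, the proportion of admissible points is at least $\frac12p^{-dD}$.

\emph{Case 2: $q<p^{dD+1}$.} We claim that $\Lambda_i\cap\Delta$ is determined by its $\QQ$-span. Indeed, let $a\in\Delta$ lie in that span, and choose a basis of the span in $\Lambda_i\cap\Delta$. By Cramer's rule $ma\in\Lambda_i$, where $m$ is a nonzero minor of this basis. By \eqref{eq:c} we have $|m|<p$. So $m$ is a unit in $\cO$, and $a\in\Lambda_i$. This proves the claim.

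The spans increase with $i$, so there is $i\le d$ with $\Lambda_i\cap\Delta=\Lambda_{i+1}\cap\Delta$. For $a\in\Lambda_i$ and any $y\in\cO^d$ we have $a\cdot z_0\in\cO$ and
\[
a\cdot\phi^{(i+1)}(y)=a\cdot\phi^{(i)}(\varpi y)\equiv a\cdot z_0\pmod{\cM}.
\]
Hence $\phi^{(i+1)}(y)$ is admissible for every $y\notin\mathcal E_{i+1}$. The proportion of admissible points is thus at least $\frac12q^{-d(d+1)}$.

In both cases $K=2+d(d+1)(dD+1)$ is as required.
\end{proof}

\begin{prop}\label{prop:cheb}
For each $s\ge1$ there are $C$ and $M$ with the following property. Let $F\sim F'$ have residue characteristic $p\ge M$, and let $B_{F',\zeta}$ be a box. Let $\Theta$ be a Laurent polynomial of degree at most $s$ which is real on $\TT^d$, and let $b\ge0$. If $0\le\Theta\le b$ on $V_{F,\zeta}$, then
\[
\Theta\ge-C\Bigl(\frac{\log p}{\kappa(p)}\Bigr)^2b\quad\text{on }V_{F',\zeta}.
\]
\end{prop}

\begin{proof}
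We may assume $b>0$, since the case $b=0$ follows by taking a limit. Let $c$ and $K$ be as in Proposition \ref{prop:nik}, and put $m=\lfloor c\kappa(p)/s\rfloor$. Let $\mathcal T_m$ be the Chebyshev polynomial of degree $m$, and put $U=\mathcal T_m(1-2\Theta/b)$. Then $U$ is real on $\TT^d$, and $|U|\le1$ on $V_{F,\zeta}$. The degree of $U$ is at most $c\kappa(p)$, so that of $U^2$ is less than $\kappa(p)$. Propositions \ref{prop:nik} and \ref{prop:mom}(1) give
\[
\sup_{V_{F',\zeta}}U^2\le p^K\int U^2\,d\mu_{F',\zeta}=p^K\int U^2\,d\mu_{F,\zeta}\le p^K .
\]
Suppose that $\Theta$ is negative at a point of $V_{F',\zeta}$, and write its value there as $-b\sinh^2(\tau/2)$ with $\tau>0$. At this point
\[
U=\mathcal T_m(\cosh\tau)=\cosh(m\tau)\ge\tfrac12\exp(m\tau).
\]
Hence $\tau\le\log(2p^{K/2})/m\ll\log p/\kappa(p)$. By Proposition \ref{prop:mom}(2) we have $\tau\le1$ for large $p$, and then $\sinh^2(\tau/2)\le\tau^2$.
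\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Fix $\psi'\in\cD_{F'}$ and $x'\in X^+_{F'}$. Choose $\zeta$ for $x'$ by (B1), so that $\psi'(g(x'))\in V_{F',\zeta}$. Evaluating the coefficients in \eqref{eq:rank} at $x'$ gives Laurent polynomials $U_H$ and $U_G$, with exponents in $S$, such that
\[
H_{F',\psi'}(x')=U_H\bigl(\psi'(g(x'))\bigr),\qquad G_{F',\psi'}(x')=U_G\bigl(\psi'(g(x'))\bigr).
\]
By (B2), each point of $V_{F,\zeta}$ has the form $\psi(g(x))$, with $\psi\in\cD_F$, $x\in X_F^+$ and $\sigma(x)=\sigma(x')$. The functions \eqref{eq:list} have the same values at $x$ and $x'$. Therefore $U_H$ and $U_G$ take the values $H_{F,\psi}(x)$ and $G_{F,\psi}(x)$ at this point, and $\|G_F(x)\|_2=\|G_{F'}(x')\|_2$.

Put $\Theta=|U_G|^2-|U_H|^2$. On $\TT^d$ this is a Laurent polynomial of degree bounded in terms of $S$. By the hypothesis, and by Lemma \ref{lem:pl} with $z=z_0$,
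\[
0\le\Theta\le|U_G|^2\le\#S\cdot\|G_{F'}(x')\|_2^2\quad\text{on }V_{F,\zeta}.
\]
Proposition \ref{prop:cheb}, applied at the point $\psi'(g(x'))$, gives the desired inequality with
\[
\eps_p=C\cdot\#S\cdot\bigl(\log p/\kappa(p)\bigr)^2 .
\]
Neither $\eps_p$ nor $M$ depends on the coefficients of the linear combinations. By Proposition \ref{prop:mom}, we have $\eps_p\ll p^{-1/E}$ for all large $p$, and $\eps_p\ll(\log p)^{2+4/d}p^{-2/d}$ outside the exceptional set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $(H,G)$ has rank at most $d$, and $\|G_{F'}(x)\|_2=|G_{F'}(x)|$. Apply Theorem \ref{thm:lin} and use $\sqrt{1+\eps_p}\le1+\eps_p$.
\end{proof}

\subsection*{Highly ramified fields}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $M$ so large that $p$ is unramified in $\Omega$ and that each $Q_l$ has nonzero image in $F'[a]$. Lift $x'$ to $X^+_{F'}$ and choose $\zeta$ by (B1). By (B2) and the choice of $\sigma$, it suffices to show that $V_{F',\zeta}=V_{F,\zeta}$ when the ramification index $e$ of $F$ is large.

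Choose $n\ge0$ such that $\ord z_j\ge-n$ on $B_{F',\zeta}$ for all $j$. This is a definable condition on the auxiliary variables $(\zeta,n)$, so it holds in $F$ too. If $e>n$, then $pz_j\in\cM$ on both boxes. So both sets $V$ lie in the finite group $\Gamma=\{u\in\TT^d:u_j^p=1\text{ for all }j\}$. A nonempty fibre of a continuous map from $B\times\cD$ to a finite set is open and has positive measure. Hence each set $V$ is the support of its measure $\mu$. By \eqref{eq:mom} and Fourier inversion on $\Gamma$, it remains to show that $I_F(a,\zeta)=I_{F'}(a,\zeta)$ for $a\in\{0,\dots,p-1\}^d$.

In both fields, $I(a,\zeta)$ is unchanged if $a$ is replaced by any $\tilde a\in a+t^{n+1}\ZZ[t]^d$. The image of this set in $F'^d$ is a product of infinite sets. So we can choose $\tilde a$, independently of $F$, such that all $Q_l(\tilde a)$ are nonzero in $F'$.

Write $Q_l(\tilde a)=\sum_ib_it^i$ with $b_i\in\Omega$. Let $\mathfrak p$ be the kernel of $\Omega\to k$. It is also the kernel of $\Omega\to F'$, since that map has a finite field as its image. Hence there is a least $j$ with $b_j\notin\mathfrak p$, and $\rv Q_l(\tilde a)=(\bar b_j,j)$ in $F'$. As $p$ is unramified in $\Omega$, the image of $\mathfrak p$ in $F$ lies in $p\cO=\varpi^e\cO$. So $\rv Q_l(\tilde a)=(\bar b_j,j)$ in $F$ as soon as $e>j$. There are only finitely many pairs $(a,l)$, and \eqref{eq:Q} finishes the proof.
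\end{proof}

\section{Proofs of the lower bounds}

Write $\langle\tau\rangle$ for the distance from $\tau\in\RR$ to $\ZZ$, so that $4\langle\tau\rangle\le|1-\ee(\tau)|\le2\pi\langle\tau\rangle$. For $u_0,\dots,u_d\in\TT$ one has
\begin{equation}\label{eq:sum}
\Bigl|\sum_ju_j\Bigr|^2=(d+1)^2-\sum_{i<j}|u_i-u_j|^2 .
\end{equation}
We use two further observations. First, if $q=p^f$, the $\cCe$-function $\psi(1)$ has the value $\ee(f/p)$, which we can adjust by choosing $f$. Second, if $F'$ has characteristic zero and $\alpha_1,\dots,\alpha_d\in F'$ are linearly independent over $\QQ$, then the homomorphism $x\mapsto(\psi(\alpha_jx))_j$ has dense image in $\TT^d$. Indeed, no nontrivial character of $\TT^d$ is trivial on this image.

\begin{lem}\label{lem:sep}
Let $m\ge2$, $\alpha$ and $s$ be integers with $\alpha^d\equiv2$ and $s\not\equiv0$ modulo $m$. Then
\[
\max_{0\le j<d}\langle\alpha^js/m\rangle\ge\frac1{2d}\,m^{-1/d}.
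\]
\end{lem}

\begin{proof}
For $0\le j<d$, let $b_j$ be a residue of $\alpha^js$ modulo $m$ of least absolute value, and put $b_{j+d}=2b_j$. Modulo $m$, every row of the matrix $(b_{i+j})_{0\le i,j<d}$ is a multiple of the first. So its determinant is divisible by $m^{d-1}$.

Let $\theta^d=2$, and let $\lambda$ be the nonzero linear form on the field $\QQ(\theta)$ with $\lambda(\theta^j)=b_j$. Our matrix is that of the nondegenerate bilinear form $(v,w)\mapsto\lambda(vw)$, so its determinant is nonzero. Hence $m^{d-1}\le d!\,(2\max_{j<d}|b_j|)^d$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
First let $d=1$, and take $k=\FF_p$ and $G=2-q^{-2}$. For (a), take $H=1-\psi(x)$ on $\VF$. In characteristic $p$ one has $|H|\le2\cos(\pi/2p)\le G$, while in characteristic zero the supremum of $|H|$ is $2$. For (b), take $H=1+\psi(1/t)$, and $F=\QQ_p$ with $\varpi=2p$. Then $\psi(1/\varpi)=\ee(s/p^2)$ with $s\equiv(p+1)/2$ modulo $p$. So $|H|\le2\cos(\pi(p-1)/2p^2)\le G$ for large $p$. In characteristic $p$ the value $H=2$ is attained.

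Now let $d\ge2$. Take $q=p^f$ with $f=\lfloor\eta p^{1-1/d}\rfloor$, where $\eta>0$ is small in terms of $d$. Put $\omega=\psi(1)=\ee(f/p)$ and $G=d+\psi(1)$. For large $p$,
\[
2\eta p^{-1/d}\le|1-\omega|\le2\pi\eta p^{-1/d},\qquad |G|^2=(d+1)^2-d\,|1-\omega|^2 .
\]
It therefore suffices to arrange that $|H|\le|G|$ in $F$ and that $\sup|H|=d+1$ in $F'$. By the assumption on $p$, the roots of $T^d-2$ lie in $\FF_p$ in positive characteristic, and in $\ZZ_p$ in characteristic zero.

(a) Take $X=\{(\alpha,x)\in\VF^2:\alpha^d=2\}$ and
\[
H=\psi(1)+\sum_{j=0}^{d-1}\psi(\alpha^jx).
\]
In characteristic $p$, write $\psi(x)=\ee(s/p)$. Then $u_j:=\psi(\alpha^jx)=\ee(\alpha^js/p)$. If $p\mid s$, then $H=G$. Otherwise Lemma \ref{lem:sep} gives $j$ with
\[
|1-u_j|\ge\tfrac2d\,p^{-1/d}\ge(1+\sqrt d)\,|1-\omega|,
\]
provided that $\eta$ is small. Then $|\omega-u_j|^2\ge d|1-\omega|^2$, and $|H|\le|G|$ by \eqref{eq:sum}. In characteristic zero, the elements $1,\alpha,\dots,\alpha^{d-1}$ are linearly independent over $\QQ$, so $\sup|H|=d+1$.

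(b) Take $X=\{\alpha\in\VF:\alpha^d=2\}$ and
\[
H=1+\sum_{j=0}^{d-1}\psi(\alpha^j/t).
\]
In characteristic $p$ there is $\psi\in\cD_{F'}$ with $\psi(1/t)=1$, and then $H=d+1$. Let $F$ be unramified over $\QQ_p$, with uniformizer $\varpi=p/v$ for an integer $v$ prime to $p$, to be chosen. For each $\psi\in\cD_F$ there is $s\in\ZZ/p^2\ZZ$ such that
\[
s\equiv vf\pmod p,\qquad u_j:=\psi(\alpha^j/\varpi)=\ee(\alpha^js/p^2).
\]

Put $\beta=1/(10d^2)$. For a fixed root $\alpha$, Lemma \ref{lem:sep} with $m=p^2$ shows that the points $(\alpha^js/p^2)_j$ of $(\RR/\ZZ)^d$, for distinct $s$, are at distance at least $\frac1{2d}p^{-2/d}$ from each other in the maximum norm. So, for large $p$, at most
\[
(4d\beta p^{1/d}+1)^d\le(5d\beta)^dp\le p/(2d)
\]
values of $s$ satisfy $\max_j\langle\alpha^js/p^2\rangle\le\beta p^{-1/d}$. The $d$ roots together give at most $p/2$ such values. As $0<f<p$, we can choose $v$ so that none of them is congruent to $vf$ modulo $p$. Then, for all $\psi$ and $\alpha$, there is $j$ with
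\[
|1-u_j|\ge4\beta p^{-1/d}\ge\sqrt d\,|1-\omega|,
\]
provided that $\eta$ is small. By \eqref{eq:sum}, $|H|\le|G|$ in $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exc}]
Take
\[
H=150\bigl(1+\psi(x-1)+\psi(\theta x)\bigr),\qquad G=450-|1-\psi(1)|^2 .
\]
For large $p$ there is a homomorphism $\Omega\to\FF_p$ with $\theta\mapsto b/a$, and it lifts to $\ZZ_p$. Take $q=p^f$ with $f=\lfloor p/(2b)\rfloor$, and put $\omega=\psi(1)$. Since $1/4\le bf/p\le1/2$, we have
\[
|1-\omega^b|\ge\sqrt2,\qquad 1/b\le|1-\omega|\le\pi/b .
\]
In characteristic $p$ one has $a\theta=b$. So $u=\psi(x-1)$ and $w=\psi(\theta x)$ satisfy $w^a=u^b\omega^b$, and
\[
\sqrt2\le|w^a-u^b|\le2b\,|1-w|+b\,|1-u| .
\]
Hence $|1-u|^2+|1-w|^2\ge2/(5b^2)$. By \eqref{eq:sum}, $|1+u+w|\le3-1/(15b^2)$, and so $|H|\le450-10/b^2\le G$.

In characteristic zero $\theta$ is irrational, so $\sup|H|=450$, whereas $G\le450-1/b^2$. Therefore $\eps_p\ge1/(450b^2)$.
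\end{proof}

\end{document}
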